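\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\db}{\bar d}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Equilibrium point processes as factors of a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a continuum particle system has a unique equilibrium state which is a factor of a Poisson process if and only if its pressure is Fr\'echet differentiable for the supremum norm of the local energy.
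This holds on $\RR^d$, where such a state is even isomorphic to a Poisson process, and on unimodular amenable groups, and it answers a question of Austin for these groups.
Hard cores are allowed, and so is the Lennard-Jones potential on $\RR^d$.
The defect of differentiability equals the distance to the Poisson factors up to a factor of two, and it vanishes for a generic perturbation of the interaction.
The proofs rest on tile-wise couplings with a small intensity of disagreeing points.
\end{abstract}

\noindent
Keywords: Gibbs point process, equilibrium state, factor of Poisson, Bernoulli property, pressure, disagreement coupling, amenable group.\\
MSC: 60G55, 82B21, 37A35, 37D35.

\tableofcontents

\section{Introduction}

A strong way of saying that a random configuration is disordered is that it can be produced from independent noise by a rule commuting with translations.
On a lattice this is the Bernoulli property of Ornstein theory~\cite{Orn,OW}.
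It was verified early on for various lattice Gibbs states~\cite{dLGR,Led}, and later for random-cluster and Potts models on general graphs~\cite{HJL}.
Recently Austin~\cite{Aus} related the Bernoulli property of a unique equilibrium measure on a shift space to differentiability of the pressure.
In the continuum the noise is a Poisson process.
Isomorphism with it is known for particular families, such as determinantal processes~\cite{Osa}, but we know of no thermodynamic characterisation.
Austin asks in~\cite[Question~8.3]{Aus} for variants of his theorems for equilibrium point processes on $\RR^d$ or on other amenable locally compact groups.

We give such a characterisation on $\RR^d$ and on unimodular amenable groups.
A perturbation of the interaction is measured by the largest change it makes to the energy of inserting one particle.
The pressure is Fr\'echet differentiable in this norm exactly when the equilibrium state is unique and is a factor of a Poisson process.
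The unperturbed interaction need not be bounded or of finite range.
We also prove a two-sided quantitative form of this equivalence, and we show that the criterion is met on a dense $G_\delta$ set of perturbations.
For example, hard spheres at any activity admit arbitrarily small perturbations whose equilibrium state is unique and isomorphic to a Poisson process.

The link between the two properties is the smallest intensity of disagreeing points in a stationary coupling of two processes.
This distance is dual to the norm above.
Differentiability therefore means that all near-minimisers of the free energy can be coupled with few disagreements.
We show that this stability singles out the Poisson factors.
The scheme of that proof, namely copying a coupling block by block and lifting through the factor map, comes from Ornstein's theory of finitely determined processes~\cite{Orn,OW}.
The passage from entropy to couplings is Marton's~\cite{Mar}.
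We claim no novelty for the lattice analogues of our statements.

Two obstacles are specific to the continuum.
The Kolmogorov--Sinai entropy of the processes in question is infinite, so we work with the entropy relative to a Poisson process.
More seriously, a local approximation of a factor map gives only approximate positions, so that every single point may disagree.
We remove this error by moving all points independently by a small amount.
The disagreement caused by these moves is controlled by the relative entropy they destroy.

Section~\ref{sec_prelim} fixes the notation.
Section~\ref{sec_results} states the theorems, applies them to classical models and discusses their scope.
The characterisation of Poisson factors is proved in Section~\ref{sec_factor} and the statements about the pressure in Section~\ref{sec_pressure}.
Section~\ref{sec_models} verifies the claims about the models.

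\section{Preliminaries}
\label{sec_prelim}

\subsection{Space}

Let $G$ be a locally compact, second countable, unimodular and amenable group which is neither compact nor discrete.
The main example is $\RR^d$.
We write $e$ for the identity and $|\cdot|$ or $\D g$ for a Haar measure, and we fix a proper left-invariant metric~\cite{Str}.
For $\Lambda,K\subseteq G$ put $\Lambda^{-K}:=\{g\mid gK\subseteq\Lambda\}$.
We fix compact sets $F_n$ with non-empty interior such that, for every compact $K\ni e$,
\begin{equation}
\label{eq_folner}
 |F_nK|/|F_n|\to1
 \quad\text{and}\quad
 |F_n^{-K}|/|F_n|\to1\,.
\end{equation}
They exist because, given $K$ and $\eps>0$, there is a compact $A$ with $|AK^2|<(1+\eps)|A|$, see~\cite{EG}, and one can take $AK$.
We abbreviate
\[
 \eps_n(K):=1-|F_n^{-K}|/|F_nK^{-1}|\,,
\]
which tends to $0$ as $n\to\infty$.

Particles carry marks, for instance radii, from a standard Borel probability space $(M,Q)$.
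Up to a Borel isomorphism, $M$ is a closed subset of $\{0,1\}^{\NN}$, with distance $2^{-j}$ between sequences first differing at digit $j$.
We give $G\times M$ the maximum of the two metrics.
The space $\Omega$ of locally finite counting measures on $G\times M$ is Polish in the vague topology, and $G$ acts on it by left translation.
We write $\omega_\Lambda$ for the restriction of $\omega$ to $\Lambda\times M$ and $\omega(\Lambda)$ for its mass.
A Borel function on $\Omega$ is \emph{local} if it depends only on $\omega_K$ for some compact $K$.
It is \emph{tame} if, in addition, its modulus is at most $C(1+\omega(K))$.

\subsection{Point processes}

Let $\cP$ be the set of stationary laws $\nu$ on $\Omega$ with finite intensity $i(\nu)$.
We often name a law by a random configuration having this law.
A sequence \emph{converges locally} if the means of all bounded local functions converge.
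This implies weak convergence.
The Poisson process with intensity measure $\D g\otimes Q$ is denoted by $\pi$.

A \emph{noise} is a Poisson process $\Pi$ on $G$ of unit intensity whose points carry independent sequences of fair bits.
Its law is $\pi^\circ$.
A law in $\cP$ is a \emph{Poisson factor} if it is the law of $\Psi(\Pi)$ for a Borel map $\Psi$ commuting with the action of $G$.
Let $\cF$ be the set of Poisson factors.
They are ergodic, because $\pi^\circ$ is.

One noise yields countably many independent Poisson processes on $G\times\RR_+$ in an equivariant way.
Indeed, each point uses its bits to sample such a family relative to its own position, and the family is kept on the Voronoi cell of that point, with ties broken by further bits.
Hence we may use countably many independent noises to construct a Poisson factor.

\subsection{Entropy and disagreement}

For a bounded Borel set $\Lambda$, let $H_\Lambda(\nu)$ be the relative entropy of the restriction $\nu_\Lambda$ with respect to $\pi_\Lambda$.
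The \emph{specific entropy} of $\nu\in\cP$ is
\[
 h(\nu):=\sup_{|\Lambda|>0}H_\Lambda(\nu)/|\Lambda|\in[0,\infty]\,.
\]
A process of finite specific entropy has no multiple points.
We say that $\nu_n\to\mu$ \emph{in entropy} if $\nu_n\to\mu$ locally and $h(\nu_n)\to h(\mu)<\infty$.

The \emph{disagreement} of two configurations is the total variation measure $|\xi-\eta|$.
For simple configurations it is their symmetric difference.
The \emph{disagreement distance} $\db(\mu,\nu)$ is the infimum of the intensity of $|\xi-\eta|$ over all stationary couplings $(\xi,\eta)$ of $\mu$ and $\nu$.
Points count as equal only if their positions and marks coincide exactly.

\subsection{Equilibrium states}

Let $\cL$ be the space of local functions $f$ with $f(\emptyset)=0$ and $\sup_{\omega,X}|f(\omega+\delta_X)-f(\omega)|<\infty$.
Such a function assigns to a finite configuration the energy $E_f(\omega):=\int_Gf(g^{-1}\omega)\,\D g$.
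We measure $f$ by its largest \emph{local energy},
\[
 \|f\|:=\sup_{\omega\text{ finite},\,X}|E_f(\omega+\delta_X)-E_f(\omega)|\,.
\]
Let $\cB$ be the Banach space obtained by completing $\cL$ modulo the null functions.
Adding $f$ to an interaction changes its Papangelou intensity by a factor between $e^{-\|f\|}$ and $e^{\|f\|}$.
Lemma~\ref{lem_dual} gives $|\nu(f)|\le\|f\|\,i(\nu)$, so the mean $\nu(f)$ extends to all $f\in\cB$.

The unperturbed system is described by its mean energy per volume $u:\cP\to\,]-\infty,\infty]$, with $u(\delta_\emptyset)=0$.
For $f\in\cB$ the \emph{free energy} and the \emph{pressure} are
\[
 \Phi_f(\nu):=h(\nu)+u(\nu)+\nu(f)
 \quad\text{and}\quad
 p(f):=-\inf_{\nu\in\cP}\Phi_f(\nu)\,.
\]
The minimisers of $\Phi_f$ are the \emph{equilibrium states} of $f$.
For hard spheres, the Lennard-Jones gas and the area-interaction model on $\RR^d$, the number $p(0)$ is the usual pressure, and the equilibrium states of $0$ are the stationary (tempered) Gibbs states~\cite{Geo95,Der}.

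We call $u$ \emph{admissible} if it satisfies two conditions.
\begin{itemize}
\item[(Stab)]
There is $B\ge0$ with $u\ge-B\,i$.
Moreover, $u(\nu)\le\liminf u(\nu_n)$ whenever $\nu_n\to\nu$ locally and $\sup_nh(\nu_n)<\infty$.
\item[(Glue)]
If $\Phi_0(\nu)<\infty$, then there are Poisson factors $\nu_n$ converging locally to $\nu$ with $\limsup\Phi_0(\nu_n)\le\Phi_0(\nu)$.
\end{itemize}
The second condition expresses that pasting together large independent pieces of a state has only a surface cost.
Neither condition restricts the activity or the temperature.

\section{Results and discussion}
\label{sec_results}

\subsection{Poisson factors and the pressure}

The first theorem involves no interaction.
For $\mu\in\cP$ with $h(\mu)<\infty$, put
\[
 r(\mu):=\sup\Bigl\{\limsup_{n\to\infty}\db(\nu_n,\mu)\Bigm|\nu_n\to\mu\text{ in entropy}\Bigr\}\,.
\]

\begin{Thm}
\label{thm_factor}
Let $\mu\in\cP$ have finite specific entropy.
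\begin{itemize}
\item[(a)] We have $\db(\mu,\cF)\le r(\mu)\le2\,\db(\mu,\cF)$.
\item[(b)] If $\db(\mu,\cF)=0$, then $\mu$ is a Poisson factor.
\item[(c)] If $G=\RR^d$ and $\mu\ne\delta_\emptyset$ is a Poisson factor, then $\mu$ is isomorphic, as a measure-preserving $\RR^d$-action, to a homogeneous Poisson process.
\end{itemize}
\end{Thm}

Section~\ref{sec_factor} is devoted to its proof.
It leads to the thermodynamic characterisation.

\begin{Thm}
\label{thm_pressure}
Let $u$ be admissible and $f\in\cB$.
Then $p$ is Fr\'echet differentiable at $f$ if and only if $f$ has exactly one equilibrium state and this state is a Poisson factor.
More precisely, if $\mu$ is the only equilibrium state of $f$, then
\begin{equation}
\label{eq_defect}
 \db(\mu,\cF)
 \le\limsup_{\|f'\|\to0}\frac{p(f+f')-p(f)+\mu(f')}{\|f'\|}
 \le2\,\db(\mu,\cF)\,.
\end{equation}
\end{Thm}

A convex function on a general Banach space may be nowhere Fr\'echet differentiable.
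For the pressure the opposite happens.

\begin{Thm}
\label{thm_generic}
Let $u$ be admissible.
Every $f$ in a dense $G_\delta$ subset of $\cB$ has exactly one equilibrium state, and this state is a Poisson factor.
\end{Thm}

Both theorems are proved in Section~\ref{sec_pressure}.

\subsection{Applications}

The propositions of this section are proved in Section~\ref{sec_models}.

\subsubsection{Pair potentials}

Let $\varphi$ be a symmetric, $G$-invariant pair potential with values in $]-\infty,\infty]$, and let $z>0$ be the activity.
With $U$ a bounded set of unit measure, put
\[
 u_\pm(\nu):=\frac12\,\EE_\nu\sum_{X\in\xi_U}\ \sum_{Y\in\xi-\delta_X}\varphi^\pm(X,Y)
 \quad\text{and}\quad
 u:=u_+-u_--i\log z\,.
\]
We consider two classes.
\begin{itemize}
\item[(P1)] The group is arbitrary and $\varphi$ is non-negative and of finite range.
\item[(P2)] The group is $\RR^d$, there are no marks, and $\varphi$ is superstable and regular.
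Regular means that $\varphi(0,x)\ge-\psi(|x|)$ for all $x$ and $\varphi(0,x)\le\psi(|x|)$ for large $|x|$, with $\psi$ bounded, decreasing and $\int\psi(|x|)\,\D x<\infty$.
As in~\cite{Geo94}, we set $u(\nu):=\infty$ if $\nu$ lacks local second moments.
\end{itemize}
The first class contains hard spheres and the Strauss model, and also freely rotating hard bodies if $G$ is the group of Euclidean motions.
The second class contains the Lennard-Jones gas in dimension three.

\begin{Prop}
\label{prop_pair}
In both cases $u$ is admissible for every $z$.
For unmarked particles on $\RR^d$, the empty process is not an equilibrium state of any $f\in\cB$.
\end{Prop}

Thus the hard-sphere or Lennard-Jones gas has a unique equilibrium state isomorphic to a Poisson process if and only if $p$ is Fr\'echet differentiable at $0$.
At every activity and temperature, this can be achieved by changing the Papangelou intensity by a factor uniformly close to one.

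For hard spheres, G\"obel et al.~\cite{GJMPPS} prove uniqueness and strong spatial mixing below an explicit activity $\lambda_{\mathrm{spec}}$.
No perturbation is needed in that range.

\begin{Prop}
\label{prop_spheres}
For hard spheres on $\RR^d$ with $z<\lambda_{\mathrm{spec}}$, the pressure is Fr\'echet differentiable at $0$.
\end{Prop}

\subsubsection{Area-interaction model}

This is the one-type form of the Widom--Rowlinson model on $\RR^d$.
Let $B(\omega)$ be the union of the unit balls around the points of $\omega$.
For $z,\beta>0$ the energy is $\beta|B(\omega)|$, so that $u(\nu)=\beta\,\nu(0\in B(\xi))-i(\nu)\log z$.
The model has a minimal Gibbs state $\mu^-$ and a maximal Gibbs state $\mu^+$, which differ for large $z=\beta$, see~\cite{DH}.

\begin{Prop}
\label{prop_area}
For all $z,\beta>0$, both $\mu^-$ and $\mu^+$ are isomorphic to a Poisson process.
If the pressure is differentiable in the single variable $z$, then it is Fr\'echet differentiable at $0\in\cB$.
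\end{Prop}

\subsubsection{Ball models with unbounded radii}

Let $d\ge2$ and let the marks be radii with $\int r^d\,Q(\D r)<\infty$.
Consider a translation invariant Gibbs model of balls in the sense of~\cite{HH}, with two properties.
Its Papangelou intensity is at most $\alpha$, and the energy of a configuration is not affected by a boundary condition whose balls it does not touch.
The continuum random cluster model with $q\ge1$ is an example.

\begin{Prop}
\label{prop_balls}
If $\alpha$ is below the percolation threshold of the Boolean model with radius law $Q$, then any Gibbs state of such a model is a Poisson factor.
\end{Prop}

\subsection{Discussion}

Unimodularity is used throughout, and we prove nothing for other amenable groups.
For general $G$ we obtain factors only, because the step from factors to isomorphisms relies on Ornstein--Weiss theory for $\RR^d$.
Our factor maps need not be finitary.

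Theorem~\ref{thm_generic} depends on the norm.
The perturbations in its proof are weak many-body interactions of very long range.
That such perturbations can destroy ordered lattice phases goes back to Dani\"els and van Enter~\cite{DvE}.
The theorem is compatible with a crystal being stable under perturbations of short range.
Likewise, Theorem~\ref{thm_pressure} does not decide which alternative holds for a given model at high activity.

\section{Proof of Theorem~\ref{thm_factor}}
\label{sec_factor}

The first three subsections collect estimates on entropy and on the disagreement distance.
Section~\ref{sec_copy} constructs the coupling on which the proof rests, and Section~\ref{sec_conclusion} applies it three times.

We use two standard facts.
First, two stationary couplings with a common marginal can be glued, conditionally independently over that marginal, into a stationary triple.
Second, for random elements of Polish spaces and a Borel map $\Psi$,
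\begin{equation}
\label{eq_lusin}
 \begin{gathered}
 \text{if }(A_n,B_n)\to(A,B)\text{ in law and all }B_n\text{ have the same law,}\\
 \text{then }(A_n,\Psi(B_n))\to(A,\Psi(B))\text{ in law.}
 \end{gathered}
\end{equation}
To see this, approximate a bounded function of $\Psi(B)$ in $L^1$ by a continuous function of $B$.

\subsection{Entropy}

The first lemma is a continuous form of Shearer's inequality~\cite{CGFS}.

\begin{Lem}
\label{lem_shearer}
Let $\nu\in\cP$ and let $D,K,\Lambda$ be bounded Borel sets with $DK\subseteq\Lambda$ and $|K|>0$.
Then $H_\Lambda(\nu)\ge|D|\,H_K(\nu)/|K|$.
Consequently $H_{F_n^{-L}}(\nu)/|F_n|\to h(\nu)$ for every compact $L\ni e$.
\end{Lem}

\begin{proof}
We drop $\nu$ from the notation and assume that $H_\Lambda<\infty$ and $|D|>0$.
On subsets of $\Lambda$ the function $H$ is increasing.
It satisfies $H_A+H_{A'}\le H_{A\cup A'}+H_{A\cap A'}$, because the difference is a conditional mutual information.
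Repeated use of this inequality gives $\sum_{j\le n}H_{A_j}\le\sum_{j\le n}H_{C_j}$, where $C_j$ is the set of points lying in at least $j$ of the sets $A_1,\dots,A_n$.

Take $A_j=g_jK$ with $g_j$ independent and uniform in $D$.
A given point lies in $A_j$ with probability at most $\theta:=|K|/|D|$.
Fix $\eps>0$.
By the law of large numbers, there are realisations for which $C:=C_{\lceil(\theta+\eps)n\rceil}$ has measure tending to $0$ as $n\to\infty$.
Stationarity gives $H_K\le(\theta+\eps)H_\Lambda+H_C$.

It remains to see that $H_C\to0$.
Let $\varrho$ be the density of $\nu_\Lambda$, let $\chi(t):=t\log t-t+1$ and let $E$ be the event that $C$ contains a point.
Jensen's inequality gives
\[
 H_C\le\pi\bigl(\chi(\varrho)\mathbf 1_E\bigr)+\chi\bigl(\nu(E^c)/\pi(E^c)\bigr)\,,
\]
and both terms vanish as $\pi(E)\to0$.
For the last claim take $D=F_n^{-K'L}$, with $K'$ a compact set containing $K$ and $e$, and use~\eqref{eq_folner}.
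\end{proof}

The next lemma is well known on $\RR^d$, see~\cite{GZ}.

\begin{Lem}
\label{lem_compact}
For $\nu\in\cP$ and $t>0$ we have $i(\nu)\le(h(\nu)+e^t)/t$.
A sequence $\nu_n$ of bounded specific entropy has a subsequence converging locally in $\cP$.
If such a sequence converges weakly to $\nu$, then $\nu_n(f)\to\nu(f)$ for all tame $f$, and
$H_\Lambda(\nu)\le\liminf H_\Lambda(\nu_n)$ and $h(\nu)\le\liminf h(\nu_n)$.
\end{Lem}

\begin{proof}
Recall the entropy inequality $\nu(f)\le H_\Lambda(\nu)+\log\pi(e^f)$ for functions $f$ of $\omega_\Lambda$.
The choice $f=t\,\omega(\Lambda)$ gives the first claim.
The choice $f=t\,\omega(\Lambda)\mathbf 1_{\{\omega(\Lambda)>k\}}$ shows that $\omega(\Lambda)$ is uniformly integrable under the $\nu_n$.
The densities of the $(\nu_n)_\Lambda$ are uniformly integrable too.
The Dunford--Pettis theorem, a diagonal argument and Kolmogorov's extension theorem yield a subsequence along which all tame means converge.
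Any such limit equals the weak limit if there is one.
Finally, relative entropy is lower semicontinuous under setwise convergence.
\end{proof}

\subsection{Duality}

Let $f\in\cL$ depend only on the compact set $K\ni e$.
Then $f(g^{-1}\xi_{F_n})$ equals $f(g^{-1}\xi)$ for $g\in F_n^{-K}$ and vanishes for $g\notin F_nK^{-1}$.
Both are bounded by a constant times $\xi(gK)$.
Hence there are $\delta_n(f)\to0$ such that, for all $\nu\in\cP$,
\begin{equation}
\label{eq_boundary}
 \EE_\nu\Bigl|E_f(\xi_{F_n})-\int_{F_n}f(g^{-1}\xi)\,\D g\Bigr|\le\delta_n(f)\,i(\nu)\,|F_n|\,.
\end{equation}
Let $W_\Lambda(\mu,\nu)$ be the infimum of $\EE|\xi-\eta|(\Lambda)$ over all couplings of $\mu$ and $\nu$, stationary or not.
For a coupling $\gamma$, let $\gamma^{F}$ be the law of $(g^{-1}\xi,g^{-1}\eta)$, where $(\xi,\eta)$ has law $\gamma$ and $g$ is independent and uniform in $F$.

\begin{Lem}
\label{lem_dual}
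For $\mu,\nu\in\cP$,
\[
 \db(\mu,\nu)=\lim_{n\to\infty}\frac{W_{F_n}(\mu,\nu)}{|F_n|}=\sup_{f\in\cL,\ \|f\|\le1}\bigl(\nu(f)-\mu(f)\bigr)\,.
\]
The supremum may be restricted to a countable set $\cL_0$ not depending on $\mu$ and $\nu$.
In particular, $\db$ is a metric.
\end{Lem}

\begin{proof}
Clearly $W_\Lambda\le|\Lambda|\,\db$.
Conversely, let $\gamma_n$ be a coupling attaining $W_{F_n}$ up to $|F_n|/n$.
The laws $\gamma_n^{F_n}$ are couplings of $\mu$ and $\nu$, so they are tight, and by~\eqref{eq_folner} their limit points are stationary.
For a bounded open set $U$, the mean of $|\xi-\eta|(U)$ under $\gamma_n^{F_n}$ is at most
\[
 \frac{|U|}{|F_n|}\,\EE_{\gamma_n}|\xi-\eta|(F_nU)\le|U|\Bigl(\frac{W_{F_n}}{|F_n|}+o(1)\Bigr)\,.
\]
As $|\xi-\eta|(U)$ is lower semicontinuous, the first equality follows.

For finite configurations, $|E_f(\omega)-E_f(\omega')|\le\|f\|\,|\omega-\omega'|(G)$.
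With~\eqref{eq_boundary}, this shows that the supremum is at most the limit.

For the reverse inequality fix $\Lambda=F_n$ and a refining sequence of finite Borel partitions of $\Lambda\times M$ which separates points.
Let $c_k(\omega,\omega')$ be the $\ell^1$ distance between the vectors of counts in the cells of the $k$-th partition.
It increases to $|\omega-\omega'|(\Lambda)$.
Let $w_k$ be the optimal mean of $c_k$, and let $\gamma$ be a weak limit point of the optimal couplings.
By~\eqref{eq_lusin}, applied in both coordinates, the convergence holds on all Borel rectangles.
Each $c_j$ is a countable non-negative combination of indicators of rectangles.
Fatou's lemma gives $\gamma(c_j)\le\sup_kw_k$, whence $W_\Lambda\le\sup_kw_k$.

By Kantorovich--Rubinstein duality on a countable space, $w_k$ is the supremum of $\nu(\ell)-\mu(\ell)$ over the $1$-Lipschitz functions $\ell$ of the counts with $\ell(\emptyset)=0$.
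By dominated convergence, a countable pointwise dense set of such $\ell$ suffices.
A given point lies in $g\Lambda$ for a set of $g$ of measure $|\Lambda|$, so $\ell/|\Lambda|$ has norm at most $1$.
These functions, over all $n$ and $k$, form $\cL_0$.
\end{proof}

The following transport inequality is due to Ma, Shen, Wang and Wu~\cite{MSWW} in finite volume.
We include a short proof.

\begin{Lem}
\label{lem_transport}
For $\nu\in\cP$ and $t>0$ we have $\db(\nu,\pi)\le(h(\nu)+e^t-1-t)/t$.
In particular, $h(\nu_n)\to0$ implies $\db(\nu_n,\pi)\to0$.
\end{Lem}

\begin{proof}
Let $\|f\|\le1$.
Write $\pi_\Lambda$ as a superposition of $m$ independent Poisson processes, each with a number $N$ of points of mean $|\Lambda|/m$, and reveal them one by one.
Given the past, each increment of the Doob martingale of $E_f$ has the form $Y-\EE Y$ with $|Y|\le N$.
Its logarithmic moment generating function is at most $\EE(e^{tY}-1-tY)\le\EE(e^{tN}-1-tN)$.
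Summing and letting $m\to\infty$ gives
\[
 \log\pi_\Lambda\bigl(e^{t(E_f-\pi_\Lambda(E_f))}\bigr)\le|\Lambda|(e^t-1-t)\,.
\]
Now apply the entropy inequality with $\Lambda=F_n$, followed by~\eqref{eq_boundary} and Lemma~\ref{lem_dual}.
\end{proof}

\subsection{Jitter}

Fix $k\in\NN$ and let $V$ be the closed ball of radius $2^{-k}$ around $e$.
The Markov kernel $J=J_k$ moves $(g,m)$ to $(gv,m')$.
Here $v$ is uniform in $V$ and, independently, $m'$ has law $Q$ conditioned on sharing the first $k$ digits with $m$.
If this cylinder is $Q$-null, then $m'$ is a fixed element of it.
By unimodularity $J$ is reversible for $\D g\otimes Q$.
If $X$ and $Y$ are at distance less than $s$, then $J(X,\cdot)$ and $J(Y,\cdot)$ have total variation distance at most some $\tau(s)$, with $\tau(s)\to0$ as $s\to0$.

Let $J\nu$ be the law obtained by moving all points independently with $J$.
This operation preserves stationarity, intensity and local convergence.
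Moving common points in the same way shows that $\db(J\mu,J\nu)\le\db(\mu,\nu)$.

\begin{Lem}
\label{lem_jitter}
If $h(\nu)<\infty$, then $h(J\nu)\le h(\nu)$ and
\[
 \db(\nu,J^2\nu)^2\le2\,i(\nu)\bigl(h(\nu)-h(J\nu)\bigr)\,.
\]
Moreover, $h(J_k\nu)\to h(\nu)$ as $k\to\infty$.
\end{Lem}

\begin{proof}
Let $\Lambda=F_n$, and let $J_\Lambda$ be $J$ with all moves out of $\Lambda\times M$ suppressed.
This kernel is still reversible.
List the points of $\xi_\Lambda$ in uniformly random order as $x=(x_1,\dots,x_N)$.
Apply $J_\Lambda$ to each coordinate to get $y$, and once more to get $y'$.
Inside $\Lambda^{-V^2}$ the configurations $y$ and $y'$ have the laws $J\nu$ and $J^2\nu$.
Outside this set they have $o(|\Lambda|)$ points on average.

Let $\Delta$ be the mean relative entropy of the law of $x$ given $y$ with respect to $\bigotimes_jJ_\Lambda(y_j,\cdot)$.
By reversibility, this product is the law of $x$ given $y$ when $\xi$ is Poisson.
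The chain rule for the pair $(x,y)$ therefore gives
\[
 H_\Lambda(\nu)\ge H_{\Lambda^{-V^2}}(J\nu)+\Delta\,.
\]
By Lemma~\ref{lem_shearer}, $h(J\nu)\le h(\nu)$ and $\Delta\le|\Lambda|(h(\nu)-h(J\nu)+o(1))$.

Let $\|f\|\le1$.
Changing one coordinate changes $E_f$ by at most $2$.
Given $y$, the vector $y'$ has the above product law.
By the bounded differences inequality, the centred logarithmic moment generating function of $E_f(y')$ given $y$ is at most $t^2N/2$.
The entropy inequality, applied given $y$ and then averaged, yields
\[
 \EE E_f(x)-\EE E_f(y')\le\Delta/t+t\,i(\nu)|\Lambda|/2\,.
\]
Divide by $|\Lambda|$, let $n\to\infty$, optimise over $t$ and use Lemma~\ref{lem_dual}.
The last claim follows from Lemma~\ref{lem_compact}, because $J_k\nu\to\nu$ weakly.
\end{proof}

Jitter turns approximate agreement into exact agreement.

\begin{Lem}
\label{lem_match}
Let the stationary pairs $(\xi_n,\eta_n)$ converge in law to $(\xi,\eta)$, with the intensities converging to the finite intensities of $\xi$ and $\eta$.
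If $\xi$ is simple, then $\limsup\db(J\xi_n,J\eta_n)\le i(|\xi-\eta|)$.
\end{Lem}

\begin{proof}
Fix $s>0$.
Call a point of the first configuration \emph{good} if that configuration has no further point within distance $2s$ of it, while the second has a point at distance less than $s$.
The number of good points in a bounded open set is a lower semicontinuous function of the pair.
Hence the intensities $a_n(s)$ and $a(s)$ of good points satisfy $\liminf_na_n(s)\ge a(s)$.
Every common point of $\xi$ and $\eta$ is good for small $s$, so $\liminf_{s\to0}a(s)\ge i(\xi\wedge\eta)$.

Pair each good point of $\xi_n$ with a point of $\eta_n$ at distance less than $s$.
Distinct good points receive distinct partners.
Couple the moves within each pair so that they end at the same place with probability at least $1-\tau(s)$.
Counting disagreements in large sets $F_j$ and using Lemma~\ref{lem_dual}, we get
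\[
 \db(J\xi_n,J\eta_n)\le i(\xi_n)+i(\eta_n)-2(1-\tau(s))\,a_n(s)\,.
\]
Let $n\to\infty$ and then $s\to0$.
\end{proof}

\subsection{The tile-wise coupling}
\label{sec_copy}

We use the dead leaves tessellation.
Fix $F=F_n$ and take a Poisson process of pairs $(x,t)$ on $G\times\RR_+$.
The \emph{tile} of $(x,t)$ is the part of the leaf $xF$ not covered by leaves with smaller $t$.
Since $F$ has interior points, the tiles almost surely partition $G$, and every bounded set meets finitely many of them.
If $xF$ is the first leaf covering a given $g$, then $x^{-1}g$ is uniform in $F$.
For compact $K\ni e$, the first leaf meeting $gK$ contains $gK$ with probability $1-\eps_n(K)$.
So
\begin{equation}
\label{eq_onetile}
 \mathbb P(gK\text{ lies in a single tile})\ge1-\eps_n(K)\,.
\end{equation}
In the next statement $\nu$ and $\mu$ may have different mark spaces, each with its own reference Poisson process.

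\begin{Prop}
\label{prop_copy}
Let $\gamma$ be a coupling, not necessarily stationary, of two stationary laws $\nu$ and $\mu$ of finite specific entropy.
Let $\xi$ have law $\nu$.
For every $n$ there is an equivariant function $\zeta$ of $\xi$ and an independent noise with the following properties, for every compact $K\ni e$ of positive measure.
\begin{itemize}
\item[(a)] On $K$, the law of $(\xi,\zeta)$ is within total variation distance $\eps_n(K)$ of $\gamma^{F_n}$.
\item[(b)] We have $h(\zeta)\le h(\mu)+h(\nu)-(1-\eps_n(K))\,H_K(\nu)/|K|$.
\item[(c)] If the mark spaces agree and $\gamma$ is stationary, then $|\xi-\zeta|$ has the same intensity as the disagreement under $\gamma$.
\end{itemize}
\end{Prop}

\begin{proof}
Take the tessellation independent of $\xi$.
For $A\subseteq F$, let $\gamma_A$ be the conditional law under $\gamma$ of the second configuration on $A$, given the first configuration on $A$.
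We need this only for the sets $A=x^{-1}T$, where $T$ is the tile of a leaf $xF$.
These sets are parametrised by finite subsets of $G$, and $\gamma_A$ can be chosen jointly measurable in the parameter~\cite[Chapter~1]{Kal}.
Independently for each tile, draw a configuration from $\gamma_A(\cdot\mid(x^{-1}\xi)_A)$ and translate it by $x$.
Let $\zeta$ be the sum of these configurations.

The construction is equivariant.
Given the tessellation, $(\xi_T,\zeta_T)$ has the law of the translate $x\gamma$ restricted to $T$.
In particular, $\zeta_T$ has law $\mu_T$.
This proves~(c) and, with~\eqref{eq_onetile}, also~(a).

For~(b), let $\Lambda=F_j$ and condition on the tessellation.
Let $T_1,\dots,T_l$ be the tiles meeting $\Lambda$, and let $\Lambda'\subseteq\Lambda F^{-1}F$ be their union.
The quantity $H_{\Lambda'}-\sum_aH_{T_a}$ is the relative entropy of the joint law of the pieces with respect to the product of their marginals.
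It cannot increase when independent kernels are applied to the pieces.
Hence the conditional law of $\zeta_{\Lambda'}$ has relative entropy at most
\begin{multline*}
 H_{\Lambda'}(\nu)-\sum_aH_{T_a}(\nu)+\sum_aH_{T_a}(\mu)\\
 \le|\Lambda F^{-1}F|\bigl(h(\nu)+h(\mu)\bigr)-\frac{H_K(\nu)}{|K|}\sum_a|T_a^{-K}|\,,
\end{multline*}
where we used Lemma~\ref{lem_shearer}.
By~\eqref{eq_onetile} the last sum has mean at least $(1-\eps_n(K))|\Lambda|$.
By monotonicity and convexity of relative entropy, $H_\Lambda(\zeta)$ is at most the mean of the right-hand side.
Divide by $|\Lambda|$ and let $j\to\infty$.
\end{proof}

Suppose that $\gamma$ is fixed and $n\to\infty$.
By~(a) the resulting processes $\zeta_n$ converge locally to $\mu$, and by~(b) we have $\limsup h(\zeta_n)\le h(\mu)$.
Lemma~\ref{lem_compact} then shows that
\begin{equation}
\label{eq_copylimit}
 \zeta_n\to\mu\quad\text{in entropy.}
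\end{equation}
For $\nu=\pi$ and the product coupling, $\zeta_n$ consists of independent copies of $\mu$ on the tiles.
We call this Poisson factor the $n$-th \emph{patchwork} of $\mu$.

\subsection{Conclusion of the proof}
\label{sec_conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_factor}(a)]
The patchworks and~\eqref{eq_copylimit} give $r(\mu)\ge\db(\mu,\cF)$.

For the upper bound let $a>\db(\mu,\cF)$ and let $\nu_n\to\mu$ in entropy.
By gluing, there are a factor map $\Psi$ and a stationary pair $(\eta,\Pi)$ with marginals $\mu$ and $\pi^\circ$ such that $|\eta-\Psi(\Pi)|$ has intensity less than $a$.
Let $\gamma$ be the law of this pair and $\mu'$ the law of $\Psi(\Pi)$.

We first lift $\nu_n$ to an approximate noise.
By Skorokhod's representation theorem, there are couplings $\gamma_n$ of $\nu_n$ and $\pi^\circ$ converging weakly to $\gamma$.
For fixed $j$ we have $\gamma_n^{F_j}\to\gamma^{F_j}=\gamma$.
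Choose $j(n)\to\infty$ so slowly that $\gamma_n^{F_{j(n)}}\to\gamma$.
Proposition~\ref{prop_copy}, applied to $\gamma_n$ and $F_{j(n)}$, gives stationary pairs $(\xi_n,\zeta_n)$ with $\xi_n$ of law $\nu_n$.
By its part~(a) they converge in law to $(\eta,\Pi)$.
By its part~(b) and Lemma~\ref{lem_compact}, the specific entropy of $\zeta_n$ relative to $\pi^\circ$ satisfies
\[
 \limsup_{n\to\infty}h(\zeta_n)\le h(\mu)-H_K(\mu)/|K|
\]
for every $K$.
Hence $h(\zeta_n)\to0$.

Next we replace $\zeta_n$ by an exact noise.
Lemma~\ref{lem_transport} and gluing give stationary triples $(\xi_n,\zeta_n,\Pi_n)$ in which $\Pi_n$ has law $\pi^\circ$ and the intensity of $|\zeta_n-\Pi_n|$ tends to $0$.
Thus $(\xi_n,\Pi_n)\to(\eta,\Pi)$ in law.
By~\eqref{eq_lusin}, also $(\xi_n,\Psi(\Pi_n))\to(\eta,\Psi(\Pi))$ in law.
The intensities converge by Lemma~\ref{lem_compact}.
For every $J=J_k$, Lemma~\ref{lem_match} now gives $\limsup\db(J\nu_n,J\mu')\le a$.
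As $\db(\mu',\mu)\le a$ and $J$ does not increase $\db$,
\[
 \limsup_{n\to\infty}\db(J^2\nu_n,J^2\mu)\le2a\,.
\]

Finally we remove the jitter.
Since $J\nu_n\to J\mu$ locally, Lemma~\ref{lem_compact} gives $\limsup(h(\nu_n)-h(J\nu_n))\le h(\mu)-h(J\mu)$.
Applying Lemma~\ref{lem_jitter} to $\nu_n$ and to $\mu$, we obtain
\[
 \limsup_{n\to\infty}\db(\nu_n,\mu)\le2a+2\sqrt{2\,i(\mu)\bigl(h(\mu)-h(J_k\mu)\bigr)}\,.
\]
The square root vanishes as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_factor}(b)]
By~(a) we have $r(\mu)=0$.
We construct equivariant functions $\xi_1,\xi_2,\dotsc$ of a sequence of independent noises such that $h(\xi_k)<\infty$ and $\db(\xi_k,\mu)<2^{-k}$.
For $\xi_1$ take a patchwork with large index.
Given $\xi_k$, choose a stationary coupling of its law with $\mu$ whose disagreement has intensity less than $2^{-k}$.
Apply Proposition~\ref{prop_copy} to this coupling and to $\xi_k$, with a fresh noise.
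By~\eqref{eq_copylimit} and $r(\mu)=0$, we have $\db(\zeta_n,\mu)<2^{-k-1}$ for some $n$.
Put $\xi_{k+1}:=\zeta_n$.

By Proposition~\ref{prop_copy}(c), the intensity of $|\xi_k-\xi_{k+1}|$ is less than $2^{-k}$.
By the Borel--Cantelli lemma, the sequence $\xi_k$ is almost surely eventually constant on every bounded set.
Its limit is an equivariant function of the noises and has law $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_factor}(c)]
We use two results of Ornstein and Weiss~\cite[Part~III]{OW}, see also~\cite{Osa}.
Factors of Bernoulli $\ZZ^d$-actions are Bernoulli.
An $\RR^d$-action whose $\ZZ^d$-subaction is Bernoulli of infinite entropy is isomorphic to a homogeneous Poisson process.

The $\ZZ^d$-subaction of a noise is Bernoulli, so only the entropy remains to be checked.
Record the numbers of points in the cubes of side $1/k$.
In a box $\Lambda$ with integer corners, a pattern with $N$ points has $\pi$-probability at most $k^{-dN}$.
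The Shannon entropy of the pattern under $\mu$ is therefore at least $i(\mu)|\Lambda|\,d\log k-H_\Lambda(\mu)$.
The entropy of the subaction is at least $i(\mu)\,d\log k-h(\mu)$ for every $k$, hence infinite.
\end{proof}

\section{Pressure proofs}
\label{sec_pressure}

Let $u$ be admissible.
Condition (Stab) and Lemma~\ref{lem_compact} with $t=2(B+\|f\|)+1$ give $\Phi_f\ge(h-e^t)/2$.
Also $\Phi_f(\delta_\emptyset)=1$.
Hence $p$ is finite, and it is convex.
States within $1$ of the infimum of $\Phi_f$ have bounded entropy and intensity, uniformly for $f$ in a bounded subset of $\cB$.

Along locally convergent sequences of bounded entropy, $h$ and $u$ are lower semicontinuous and $\nu\mapsto\nu(f)$ is continuous.
So equilibrium states exist.
Since $h$ and $u$ are lower semicontinuous separately, we also have the implication
\begin{equation}
\label{eq_split}
 \begin{gathered}
 \text{if }\nu_n\to\mu\text{ locally and }\limsup\Phi_f(\nu_n)\le\Phi_f(\mu)<\infty\,,\\
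 \text{then }\nu_n\to\mu\text{ in entropy.}
 \end{gathered}
\end{equation}
Finally, (Glue) applied to an equilibrium state shows that
\begin{equation}
\label{eq_factorinf}
 \inf_{\nu\in\cF}\Phi_f(\nu)=-p(f)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm_pressure}}

The argument is the one behind \v Smulian's criterion in convex analysis.
Let $\mu$ be the only equilibrium state of $f$.
The numerator in~\eqref{eq_defect} is non-negative by the definition of $p$.

For the upper bound let $f_n\to0$ in $\cB$ and let $\nu_n$ be an equilibrium state of $f+f_n$.
By Lemma~\ref{lem_dual},
\[
 p(f+f_n)-p(f)+\mu(f_n)\le\mu(f_n)-\nu_n(f_n)\le\|f_n\|\,\db(\nu_n,\mu)\,.
\]
The intensities $i(\nu_n)$ are bounded, so $\Phi_f(\nu_n)\to-p(f)$.
Every local limit point of the $\nu_n$ is an equilibrium state of $f$ and hence equals $\mu$.
By~\eqref{eq_split}, $\nu_n\to\mu$ in entropy.
Theorem~\ref{thm_factor}(a) gives $\limsup\db(\nu_n,\mu)\le2\,\db(\mu,\cF)$.

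For the lower bound let $0<a<\db(\mu,\cF)$ and $t>0$.
By~\eqref{eq_factorinf} there is $\nu\in\cF$ with $\Phi_f(\nu)\le-p(f)+t^2$.
By Lemma~\ref{lem_dual} there is $f'$ with $\|f'\|=t$ and $\mu(f')-\nu(f')\ge ta$.
Testing $\Phi_{f+f'}$ with $\nu$ gives
\[
 p(f+f')-p(f)+\mu(f')\ge ta-t^2\,.
\]
Letting $t\to0$ completes the proof of~\eqref{eq_defect}.

Each equilibrium state $\mu$ gives a subgradient $f'\mapsto-\mu(f')$ of $p$ at $f$, and by Lemma~\ref{lem_dual} distinct states give distinct subgradients.
Thus $p$ is Fr\'echet differentiable at $f$ if and only if there is a single equilibrium state $\mu$ and the middle term of~\eqref{eq_defect} vanishes.
By Theorem~\ref{thm_factor}(b), the latter happens exactly when $\mu\in\cF$.
\qed

\subsection{Proof of Theorem~\ref{thm_generic}}

Call $\nu$ a \emph{$\delta$-minimiser} of $f$ if $\Phi_f(\nu)\le-p(f)+\delta$.
Let $O_\eps$ be the set of $f$ whose $\delta$-minimisers have $\db$-diameter less than $\eps$ for some $\delta\in\,]0,1]$.
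By the uniform bound on intensities, every $\delta/2$-minimiser of $f+f'$ is a $\delta$-minimiser of $f$ when $\|f'\|$ is small.
So $O_\eps$ is open.
If $f$ lies in all $O_{1/k}$, then it has a single equilibrium state $\mu$, and~\eqref{eq_factorinf} gives $\db(\mu,\cF)=0$.
By Theorem~\ref{thm_factor}(b) and Baire's theorem, it suffices to prove that $O_\eps$ is dense.

Fix $f\in\cB$ and $t>0$, and put $a:=\eps/9$.
Choose $\nu\in\cF$ with $\Phi_f(\nu)\le-p(f)+ta$.
We build perturbations which, in the limit, penalise the distance to $\nu$.
Enumerate $\cL_0$ as $\ell_1,\ell_2,\dotsc$ and put
\[
 f_n(\omega):=\max_{j\le n}\Bigl|\frac{E_{\ell_j}(\omega_{\Lambda_n})}{|\Lambda_n|}-\nu(\ell_j)\Bigr|-c_n\,,
\]
where the constant $c_n$ makes $f_n(\emptyset)=0$.
Here $\Lambda_n=F_{k(n)}$, with $k(n)\ge n$ so large that the maximum has $\nu$-mean at most $1/n$.
This is possible by~\eqref{eq_boundary} and the mean ergodic theorem, since $\nu$ is ergodic.
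One added point changes $f_n$ by at most $1/|\Lambda_n|$, and only if it lies in $\Lambda_n$.
Hence $f_n\in\cL$ and $\|f_n\|\le1$.

Suppose that $\nu_n\to\mu$ locally with bounded entropy.
For each $j$, \eqref{eq_boundary} and Lemma~\ref{lem_compact} give $\liminf(\nu_n(f_n)-\nu(f_n))\ge|\mu(\ell_j)-\nu(\ell_j)|$.
Therefore
\begin{equation}
\label{eq_penalty}
 \liminf_{n\to\infty}\bigl(\nu_n(f_n)-\nu(f_n)\bigr)\ge\db(\mu,\nu)\,,
\end{equation}
and the same holds along subsequences.

We claim that, for large $n$, every $1/n$-minimiser of $f+tf_n$ lies within distance $4a$ of $\nu$.
Otherwise, along a subsequence, there are such minimisers $\nu_n$ with $\db(\nu_n,\nu)>4a$.
Their entropy is bounded, so we may assume that they converge locally to some $\mu$.
For every $\rho\in\cP$, near-minimality and Lemma~\ref{lem_dual} give
\[
 \Phi_f(\nu_n)+t\bigl(\nu_n(f_n)-\nu(f_n)\bigr)\le\Phi_f(\rho)+t\,\db(\rho,\nu)+1/n\,.
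\]
With~\eqref{eq_penalty} this becomes
\[
 \limsup_{n\to\infty}\Phi_f(\nu_n)+t\,\db(\mu,\nu)\le\Phi_f(\rho)+t\,\db(\rho,\nu)\,.
\]
The choice $\rho=\nu$ shows that $\db(\mu,\nu)\le a$ and $\Phi_f(\mu)<\infty$.
The choice $\rho=\mu$ and~\eqref{eq_split} show that $\nu_n\to\mu$ in entropy.
Since $\db(\mu,\cF)\le a$, Theorem~\ref{thm_factor}(a) gives $\limsup\db(\nu_n,\mu)\le2a$.
Hence $\limsup\db(\nu_n,\nu)\le3a$, a contradiction.

Thus $f+tf_n\in O_\eps$ for large $n$.
As $t$ was arbitrary, $O_\eps$ is dense.
\qed

\section{Proofs for the applications}
\label{sec_models}

\subsection{Proof of Proposition~\ref{prop_pair}}

Both $u_+$ and $u_-$ are suprema of means of bounded local functions, so they are lower semicontinuous.
This gives (Stab) in case (P1).
In case (P2), \cite[Theorem~1]{Geo94} states that the pair energy is the limit of the mean energies per volume in cubes and is lower semicontinuous for the convergence of tame means.
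With stability and Lemma~\ref{lem_compact}, this gives (Stab).

For (Glue), let $\Phi_0(\nu)<\infty$.
Let $K_n$ be the closed ball of radius $R_n$ around $e$, where $R_n\to\infty$ so slowly that $\eps_n(K_n^2)\to0$.
In the $n$-th patchwork of $\nu$, keep only the points in the cores $T^{-K_n}$ of the tiles.
The result $\nu_n$ is a Poisson factor, and $\nu_n\to\nu$ locally by~\eqref{eq_onetile}.
Given the tessellation, the tiles are independent and $T$ contributes the relative entropy $H_{T^{-K_n}}(\nu)+|T\setminus T^{-K_n}|$.
Averaging as in the proof of Proposition~\ref{prop_copy} gives $h(\nu_n)\le h(\nu)+\eps_n(K_n)$.

Pairs within one core contribute at most $u_+(\nu)$ to $u_+(\nu_n)$.
Different cores are independent, and their points are more than $R_n$ apart.
For large $n$ such pairs contribute nothing in case (P1), and at most $i(\nu)^2\int_{|x|>R_n}\psi(|x|)\,\D x$ in case (P2).
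In the latter case a unit cube meets at most one core, so $\nu_n$ inherits local second moments from $\nu$.
Finally, $\liminf u_-(\nu_n)\ge u_-(\nu)$ and $i(\nu_n)\to i(\nu)$.
This proves (Glue).

For the last claim, take a uniformly shifted periodic array of unit cubes with a large period $L$.
Independently with probability $s$, put one uniform point into each cube.
This process has free energy at most $1+L^{-d}s\log s+O(s)$, which is less than $\Phi_f(\delta_\emptyset)=1$ for small $s$.
\qed

\subsection{Proofs of Propositions~\ref{prop_spheres}, \ref{prop_area} and~\ref{prop_balls}}

All three rest on one criterion, a continuum form of the very weak Bernoulli condition~\cite{Orn}.
For $\mu\in\cP$ and a bounded set $T$, let
\[
 b(T):=\EE_\mu W_T\bigl(\mu(\cdot\mid\xi_{T^c}),\mu\bigr)
\]
be the mean number of disagreements forced by the boundary condition.

\begin{Lem}
\label{lem_criterion}
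Let $h(\mu)<\infty$.
Suppose that there are a constant $C$, numbers $\delta_n\to0$ and compact sets $K_n\ni e$ with $\eps_n(K_n)\to0$ such that
\[
 b(T)\le\delta_n|T|+C\,|T\setminus T^{-K_n}|
\]
whenever $T\subseteq F_n$ is a difference of compact sets.
Then $\mu$ is a Poisson factor.
\end{Lem}

\begin{proof}
Let $\|f\|\le1$, let $\Lambda=F_j$ and condition on the tessellation with leaf $F_n$.
Starting from a sample $\xi$ of $\mu$, replace its pieces on the tiles meeting $\Lambda$ by independent samples, one tile at a time.
The step at a tile $T$ changes the mean of $E_f(\xi_\Lambda)$ by at most $b(T)$, as one sees by conditioning on everything outside $T$.
Sum over the tiles, average using~\eqref{eq_onetile}, divide by $|\Lambda|$ and let $j\to\infty$.
By Lemma~\ref{lem_dual}, the $n$-th patchwork is within distance $\delta_n+C\eps_n(K_n)$ of $\mu$.
Theorem~\ref{thm_factor}(b) applies.
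\end{proof}

In the three models the Papangelou intensity is bounded by some $\alpha$, with $\alpha=z$ in the first two.
Their Gibbs distributions are therefore dominated by a Poisson process of intensity $\alpha$, see~\cite{GK}.
Their densities with respect to $\pi_\Lambda$ are at most $\alpha^{\omega(\Lambda)}e^{|\Lambda|}$, so the specific entropy is finite.
We take $F_n=[-n,n]^d$.

\begin{proof}[Proof of Proposition~\ref{prop_spheres}]
Let $K_n$ be the ball of radius $\sqrt n$.
By strong spatial mixing~\cite{GJMPPS}, there are $C,m>0$ such that any two Gibbs distributions on $T$, restricted to $T^{-K_n}$, have total variation distance at most $C|T|e^{-m\sqrt n}$.
The set $T$ holds $O(n^d)$ spheres.
Hence $b(T)\le O(n^de^{-m\sqrt n})|T|+2z|T\setminus T^{-K_n}|$.
By Lemma~\ref{lem_criterion} the unique Gibbs state is a Poisson factor, and Theorem~\ref{thm_pressure} applies.
\end{proof}

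\begin{proof}[Proof of Proposition~\ref{prop_area}]
Monotonicity is used as for lattice models~\cite{HJL}.
Let $P_T^-$ and $P_T^+$ be the Gibbs distributions on $T$ with energies $\beta|B(\omega)|$ and $\beta|B(\omega)\setminus B(T^c)|$.
Every Gibbs distribution on $T$ lies stochastically between them, and they converge monotonically and locally to $\mu^-$ and $\mu^+$ as $T$ increases to $\RR^d$, see~\cite{GK,DH}.
Couple both $\mu^\pm$ and its conditional law monotonically with $P_T^\pm$.
For $\mu=\mu^\pm$ this gives
\[
 b(T)\le2\,\bigl|\EE_{P_T^\pm}\xi(T)-i(\mu^\pm)|T|\bigr|\,.
\]
At a point $x$ far from $T^c$, the intensity of $P_T^\pm$ is the mean of the increasing local function $z\exp(-\beta|B(\delta_x)\setminus B(\xi)|)$.
Given $\delta>0$, it is therefore within $\delta$ of $i(\mu^\pm)$ on $T^{-K}$, once the ball $K$ is large.
Hence $b(T)\le2\delta|T|+2z|T\setminus T^{-K}|$.
Lemma~\ref{lem_criterion}, with slowly growing $K_n$, and Theorem~\ref{thm_factor}(c) prove the first claim.

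The energy $u$ is the mean of a tame function, so it is admissible by Lemma~\ref{lem_compact} and~\eqref{eq_copylimit}.
Differentiability in $z$ forces $i(\mu^-)=i(\mu^+)$, hence $\mu^-=\mu^+$.
The equilibrium state is then unique, and Theorem~\ref{thm_pressure} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_balls}]
We use two results of Hofer-Temmel and Houdebert~\cite[Theorems~3.2 and~3.3]{HH}.
The Gibbs state $\mu$ is unique, and hence stationary.
The Gibbs distributions on $T$ with any two boundary conditions can be realised, measurably in these conditions, inside one Poisson process of intensity $\alpha$, in such a way that every disagreeing ball is connected through Poisson balls to a boundary ball.

Draw the two boundary conditions independently from $\mu$.
By the Mecke formula, $b(T)\le\alpha\int_Tq(x)\,\D x$, where $q(x)$ is the probability that the Poisson cluster of a ball added at $x$ touches a boundary ball.
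Let $K$ be the ball of radius $R'>R$.
For $x\in T^{-K}$,
\[
 q(x)\le\theta(R)+2\alpha\iint\mathbf 1_{\{R'<|y|\le R+r\}}\,\D y\,Q(\D r)\,,
\]
where $\theta(R)$ is the probability that the cluster of a ball added at the origin to the Boolean model reaches distance $R$.
Subcriticality gives $\theta(R)\to0$.
For fixed $R$, the integral vanishes as $R'\to\infty$ by the moment assumption.
Lemma~\ref{lem_criterion} applies with slowly growing $K_n$.
\end{proof}

\end{document}
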